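\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\tv}{\tilde v}

\begin{document}

\title{Unitary S-duality of supersymmetric loop operators\\ for an arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the loop operators of $\mathcal N=4$ super-Yang-Mills theory in its protected Hilbert space on $S^2\times S^1$, for an arbitrary compact connected gauge group. We prove that there is a unitary operator $S$, onto the Hilbert space of the Langlands dual theory, which exchanges Wilson and 't Hooft operators in all representations and also intertwines the dyonic operators. The 't Hooft operators are therefore commuting normal operators with the same simple joint spectrum as the dual Wilson operators. The exchange of the loop operators fixes $S$ up to a phase. For $U(N)$, $S$ and the T-transformation generate a unitary representation of $SL(2,\mathbb Z)$. The main step is a proof that every Schur index with loop insertions is S-duality invariant. It uses a trace on the double affine Hecke algebra, which we show to be preserved by Cherednik's duality.
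\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Maxwell theory, electric-magnetic duality is a canonical transformation. It is implemented by a unitary operator $S$, which acts on the Wilson and 't Hooft operators of a spatial loop $C$ as
\begin{equation}\label{maxwell}
S\,W(C)\,S^{-1}=T(C)\;,\qquad S\,T(C)\,S^{-1}=W(C)^{-1}\;.
\end{equation}
The $\mathcal N=4$ super-Yang-Mills (SYM) theory with gauge group $G$ is conjectured to be dual to the theory with the Langlands dual group $G^\vee$ \cite{GNO,MO}, with the two kinds of loops exchanged \cite{Kap,KW}. If this duality is a unitary transformation, an 't Hooft operator must have the spectrum of a Wilson operator of $G^\vee$.

Hu \cite{Hu} studied this question for $G=U(N)$. He built common eigenstates of the two kinds of operators and concluded that their spectra agree, so that a unitary $S$ as in (\ref{maxwell}) exists. Three problems remain. The eigenstates are formal integrals over an infinite-dimensional group of singular gauge transformations. The construction identifies the electric and magnetic lattices, so it does not reach dual pairs such as $SO(2n+1)$ and $USp(2n)$. Finally, $S$ is not determined, and \cite{Hu} proposes to introduce flux operators in order to fix it.

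We solve these three problems for supersymmetric loops. Take space to be $S^2\times S^1$, with the loops wrapping $S^1$ at a pole of $S^2$. Localization gives a protected Hilbert space in which Wilson loops are multiplication operators and 't Hooft loops are difference operators \cite{DGG,GKL,CGS}. Gaiotto and Teschner \cite{GT} developed this construction under the name of Schur quantization. Expectation values in a distinguished state are Schur indices with loop insertions. Dualities are expected to act unitarily because these indices should not depend on the duality frame. As stressed in \cite{GT}, this independence is hard to prove even in simple examples.

To our knowledge, the closest results are the following. Gang, Koh and Lee \cite{GKL} proposed integral identities between Wilson and minuscule 't Hooft indices for the classical groups and checked them to low order. Further evidence is in \cite{GLPW,HLO}. Huang, Ren and Wang \cite{HRW} recently proved that the flavored indices of $SO(2n+1)$ and $USp(2n)$ agree when no loop is inserted. On a different spatial manifold, the squashed three-sphere, the S-transformation for $U(N)$ is the eigenfunction transform of the hyperbolic Ruijsenaars system. Its unitarity was proved in \cite{BDKK}; see also \cite{DKKSS}. For general $G$, Cherednik's duality \cite{Ch,Mac} gives an isomorphism between the two algebras of loop operators. An isomorphism of algebras does not control inner products or spectra, and these are the subject of the present paper.

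Section \ref{sum} states the results. Section \ref{lat} fixes the notation and lists the facts that we quote. The Hilbert space and the loop operators are defined in Sec. \ref{can}. Their T-transformation is given in Sec. \ref{Ttr} and their S-transformation in Sec. \ref{Str}. Section \ref{dis} discusses what remains open. Three technical steps are proved in the appendices.

\section{Summary of main results}\label{sum}

Let $G$ be any compact connected Lie group. Objects of the $G^\vee$ theory carry the superscript $\vee$, and $\bar R$ is the conjugate of a representation $R$. The background has two parameters, $0<q<1$ and $t$ with $|t|=q^{1/2}$. The phase of $t$ is the flavor fugacity.

In Sec. \ref{can} we define the Hilbert space $\cH$, a state $\Omega\in\cH$, and the algebra $\cA$ of loop operators. The algebra contains the Wilson operators $\cW_R$ for representations of $G$, the 't Hooft operators $\cT_R$ for representations of $G^\vee$, and the dyonic operators. It acts on the dense subspace $\cA\Omega$. The Schur index with an insertion $L\in\cA$ is the integral $I(L)=\langle\Omega|L\Omega\rangle$ in (\ref{I}). Cherednik's duality gives an explicit isomorphism $\sigma:\cA\to\cA^\vee$. In Sec. \ref{Str} we prove four statements.

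(i) All Schur indices with loop insertions are duality invariant,
\begin{equation}\label{main1}
I^\vee(\sigma(L))=I(L)\;,\qquad \forall\,L\in\cA\;.
\end{equation}
As an identity between integrals, this holds in the whole range $q<|t|<1$.

(ii) There is a unitary operator $S:\cH\to\cH^\vee$ with $S\Omega=\Omega^\vee$ and $SLS^{-1}=\sigma(L)$ for all $L\in\cA$. In particular, for all representations $R$ of $G$ and $R'$ of $G^\vee$,
\begin{equation}\label{main2}
S\,\cW_R\,S^{-1}=\cT^\vee_R\;,\qquad S\,\cT_{R'}\,S^{-1}=\cW^\vee_{\bar R'}\;.
\end{equation}

(iii) The closures of the 't Hooft operators are normal and their spectral projections commute. Their joint spectrum has multiplicity one and is given by (\ref{spec}).

(iv) Any unitary operator satisfying (\ref{main2}) equals $S$ up to a phase. The product $S^\vee S$ is charge conjugation. For $G=U(N)$, with $g$ the T-transformation,
\begin{equation}\label{main4}
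S^4=1\;,\qquad (Sg)^3=S^2\;.
\end{equation}

The definitions of $\cH$, $\Omega$ and $\cA$ are taken from the literature. Given these definitions and the facts quoted in Sec. \ref{lat}, the proofs involve only convergent finite-dimensional integrals and make no use of physical duality. Unlike \cite{Hu}, we do not treat loops of arbitrary shape.

\section{The weight lattices and the Hecke algebra}\label{lat}

Let $\bT$ be a maximal torus of $G$ and $W$ the Weyl group. The electric lattice $\Lambda$ and the magnetic lattice $\Lambda^\vee$ are the character and cocharacter lattices of $\bT$. The roots $\alpha$ form $\Phi\subset\Lambda$, the positive roots form $\Phi_+$, and $\rho$ is half their sum. Passing to $G^\vee$ interchanges $\Lambda$ with $\Lambda^\vee$ and $\alpha$ with its coroot $\alpha^\vee$. For $x\in\bT_{\mathbb C}$ and $m\in\Lambda^\vee\otimes\mathbb R$, the point $q^mx$ is defined by $(q^mx)^\lambda=q^{\pr\lambda m}x^\lambda$. On functions of $x$ we have
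\begin{equation}
(X^\lambda f)(x)=x^\lambda f(x)\;,\qquad (D^mf)(x)=f(q^mx)\;,\qquad \lambda\in\Lambda\;,\quad m\in\Lambda^\vee\;.
\end{equation}

The $D^m$ and $W$ generate the extended affine Weyl group $\widehat W$. An affine root is a pair $\gamma=(\alpha,n)$ with $n\in\mathbb Z$, and $X^\gamma=q^nX^\alpha$. It is positive if $n>0$, or if $n=0$ and $\alpha>0$. The group $\widehat W$ permutes the $X^\gamma$, and the reflection $s_\gamma$ sends $X^\lambda$ to $X^\lambda(X^\gamma)^{-\pr\lambda{\alpha^\vee}}$. Let $\gamma_i$ be the simple affine roots and $s_i=s_{\gamma_i}$. Each $w\in\widehat W$ has a reduced expression $s_{i_1}\cdots s_{i_\ell}\pi$, where $\ell=\ell(w)$ and $\pi$ permutes the $\gamma_i$. The roots $s_{i_1}\cdots s_{i_{j-1}}\gamma_{i_j}$ form the set $\Inv(w)=\{\gamma>0\,|\,w^{-1}\gamma<0\}$.

Write $t=\kappa^2$, with $\kappa$ any nonzero complex number for now, and put
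\begin{equation}\label{U}
U_i=b(X^{\gamma_i})+c(X^{\gamma_i})\,s_i\;,\qquad b(u)=\frac{(\kappa-\kappa^{-1})u}{1-u}\;,\qquad c(u)=\frac{1-tu}{\kappa(1-u)}\;.
\end{equation}
The double affine Hecke algebra $\bH$ is generated by the $X^\lambda$, $U_i$ and $\pi$. Each $h\in\bH$ is a unique finite sum $\sum_{w\in\widehat W}h_w(x)\,w$ with rational coefficients. The product $U_w=U_{i_1}\cdots U_{i_\ell}\pi$ is invertible and independent of the reduced expression. The commuting operators $Y^m$ are defined by $Y^m=U_{D^m}$ for dominant $m$ and $Y^{m+m'}=Y^mY^{m'}$.

We quote three results.\footnote{Our $U_i$ and $Y^m$ are $T_i^{-1}$ and $Y^{-m}$ of \cite{Mac}, in the case where the two lattices are the weight and coweight lattices of an irreducible root system. For general $G$, take the tensor product of these algebras over the simple factors and of a quantum torus for the center. Then $\bH$ is the span of the $X^\lambda U_wY^m$ with $\lambda\in\Lambda$ and $m\in\Lambda^\vee$, and the quoted statements restrict to it.}

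(a) \emph{Duality} (Cherednik \cite{Ch}; \cite{Mac}, Chapters 3 and 4). The $X^\lambda U_wY^m$ with $w\in W$ form a basis of $\bH$. The $W$-invariant polynomials in $X$, and those in $Y$, commute with $U_w$ for $w\in W$. There is an anti-isomorphism $\omega:\bH\to\bH^\vee$, at the same $q$ and $\kappa$, with
\begin{equation}
\omega(X^\lambda)=Y^\lambda\;,\qquad \omega(Y^m)=X^m\;,\qquad \omega(U_w)=U_{w^{-1}}\quad(w\in W)\;.
\end{equation}

(b) \emph{Poles and zeros} (Ginzburg, Kapranov and Vasserot \cite{GKV}). Let $t\notin q^{\mathbb Z}$ and $h\in\bH$. The only poles of $h_w$ are simple poles on the divisors $X^\gamma=1$, and $h_w+h_{s_\gamma w}$ has no pole on $X^\gamma=1$. Moreover, $h_w$ vanishes on $tX^\gamma=1$ for $\gamma\in\Inv(w)$.

(c) \emph{Shift principle} (\cite{Mac}, Section 5.8). Let $\delta_\kappa=\prod_{\alpha>0}(\kappa X^{\alpha/2}-\kappa^{-1}X^{-\alpha/2})$. For $W$-invariant Laurent polynomials $f$ and $\phi$,
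\begin{equation}\label{shift}
f(Y)(\delta_\kappa\phi)=\delta_\kappa\,f(Y)\big|_{\kappa\to q^{1/2}\kappa}\,\phi\;.
\end{equation}

We also need some direct consequences of (\ref{U}). The operator $(1-tX^{\gamma_i})s_i$ lies in $\bH$. Multiplying such operators along a reduced expression gives
\begin{equation}\label{pw}
p_w\,w\in\bH\;,\qquad p_w=\prod_{\gamma\in\Inv(w)}(1-tX^\gamma)\;.
\end{equation}
Next, $U_i=K_{\gamma_i}s_i$, and so for dominant $m$
\begin{equation}\label{K}
Y^m=\Big(\prod_{\gamma\in\Inv(D^m)}K_\gamma\Big)D^m\;,\qquad K_\gamma^{\pm1}=c(X^{\pm\gamma})\pm b(X^\gamma)\,s_\gamma\;,
\end{equation}
with the order set by the reduced expression. Every $\gamma=(\alpha,n)$ in this product has $\alpha>0$.

Finally, the function $F=\prod_{\gamma>0}(1-tX^\gamma)/(1-X^\gamma)$ commutes with each $\pi$ and satisfies
\begin{equation}\label{F}
F^{-1}U_iF=b(X^{\gamma_i})+c(X^{-\gamma_i})\,s_i\;.
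\end{equation}
Hence $\iota(h)=F(\sum_w w^{-1}h_w)F^{-1}$ is an anti-involution of $\bH$ that fixes $X^\lambda$ and sends $U_w$ to $U_{w^{-1}}$. Let $w_0$ be the longest element of $W$. For dominant $m$ the lengths add on both sides of $w_0D^{-m}=D^{-w_0m}w_0$, so $\iota(Y^m)=U_{w_0}^{-1}Y^{-w_0m}U_{w_0}$. Thus $\sigma=\omega\iota$ is an isomorphism $\bH\to\bH^\vee$ with
\begin{equation}\label{sigma}
\sigma(X^\lambda)=Y^\lambda\;,\qquad \sigma(Y^m)=U_{w_0}X^{-w_0m}U_{w_0}^{-1}\;,\qquad \sigma(U_w)=U_w\quad(w\in W)\;.
\end{equation}

\section{Loop operators in canonical formalism}\label{can}

For $|t|<1$, the span of the $U_w$ with $w\in W$ contains the usual symmetrizing idempotent \cite{Mac}
\begin{equation}\label{e}
e=\frac1Z\sum_{w\in W}w\circ c_-\;,\qquad c_-=\prod_{\alpha>0}c(X^{-\alpha})\;,\qquad Z=\sum_{w\in W}w(c_-)=\kappa^{-|\Phi_+|}\sum_{w\in W}t^{\ell(w)}\;.
\end{equation}
Each $h\in e\bH e$ equals $Le$ for a unique $W$-invariant difference operator
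\begin{equation}\label{L}
L=\sum_{m\in\Lambda^\vee}L_m(x)D^m\;,\qquad L_m=\sum_{w\in W}h_{D^mw}\;.
\end{equation}
These operators form the algebra $\cA\cong e\bH e$ of loop operators \cite{OY,GKNPS}. With $\chi_R$ the character of $R$, the Wilson and 't Hooft operators are
\begin{equation}
\cW_R=\chi_R(X)\;,\qquad \cT_R\,e=\chi_R(Y)\,e\;.
\end{equation}
They generate a subalgebra $\cB\subset\cA$.

For minuscule $R$, $\cT_R$ is the Macdonald operator
\begin{equation}\label{Mac}
\cT_R=\sum_{m\ \text{weight of}\ R}\ \prod_{\pr\alpha m=1}c(X^\alpha)\;D^m\;,
\end{equation}
which is the one-loop result of localization \cite{IOT,OY}. For $U(N)$, all other $\cT_R$ follow from (\ref{Mac}) by the fusion rules. For other groups and nonminuscule $R$, we take $\chi_R(Y)$ as the definition, with the lower shifts describing monopole bubbling; compare \cite{GKNPS,Li}. Since $\sigma(e)=e$, (\ref{sigma}) gives an isomorphism $\sigma:\cA\to\cA^\vee$ with
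\begin{equation}\label{sigmaWT}
\sigma(\cW_R)=\cT^\vee_R\;,\qquad \sigma(\cT_R)=\cW^\vee_{\bar R}\;.
\end{equation}

A state is a wave function $\psi_m(x)$ of the magnetic flux $m\in\Lambda^\vee$ through $S^2$ and the holonomy $x\in\bT$ around $S^1$, with $\psi_{wm}(wx)=\psi_m(x)$. The complexified holonomies at the two poles are
\begin{equation}
v=q^{-m/2}x\;,\qquad \tv=q^{m/2}x\;.
\end{equation}
With $dx$ the normalized Haar measure, the inner product of $\cH$ is
\begin{equation}
\langle\psi|\psi'\rangle=\frac1{|W|}\sum_m\int_\bT dx\;\Delta_m(x)\,\overline{\psi_m(x)}\,\psi'_m(x)\;,\qquad \Delta_m=\prod_{\alpha\in\Phi}|1-v^\alpha|\;.
\end{equation}
A loop operator acts on meromorphic wave functions by shifting $v$ at fixed $\tv$,
\begin{equation}\label{act}
(L\psi)_m(x)=\sum_{m'}L_{m'}(v)\,\psi_{m-m'}(q^{m'/2}x)\;.
\end{equation}
The state $\Omega$ is the half-index. With $(u;q)=\prod_{n\ge0}(1-q^nu)$,
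\begin{equation}
\Omega_m(x)=\delta_{m,0}\,\Pi(x)\;,\qquad \Pi(x)=\prod_{\alpha\in\Phi}\frac{(qx^\alpha;q)}{(qx^\alpha/t;q)}\;,\qquad (L\Omega)_m(x)=L_m(v)\,\Pi(\tv)\;.
\end{equation}
For $|t|=q^{1/2}$, the expectation value $\langle\Omega|L\Omega\rangle$ is the Schur index
\begin{equation}\label{I}
I(L)=\frac1{|W|}\int_\bT dx\;M(x)L_0(x)\;,\qquad M(x)=\prod_{\alpha\in\Phi}\frac{(x^\alpha;q)(qx^\alpha;q)}{(tx^\alpha;q)(qx^\alpha/t;q)}\;.
\end{equation}
We have dropped the factor from the Cartan subalgebra, which is the same for $G$ and $G^\vee$.

Appendix \ref{AB} shows that $L\Omega\in\cH$ for every $L\in\cA$, and that
\begin{equation}\label{inner}
\langle L\Omega|L'\Omega\rangle=I(L^\sharp L')\;,\qquad \cW_R^\sharp=\cW_{\bar R}\;,\qquad \cT_R^\sharp=\cT_{\bar R}\;.
\end{equation}
Here $\sharp$ is an antilinear map on difference operators with $(LL')^\sharp=L^\sharp L'^\sharp$. Appendix \ref{AC} shows that $\cB\Omega$ is dense in $\cH$. This is the structure expected in \cite{GT}. By (\ref{inner}), the adjoint of a loop operator is the oppositely oriented loop at the other pole:
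\begin{equation}\label{adj}
\cT_R^\dagger\,L\Omega=L\,\cT_{\bar R}\,\Omega\;,\qquad \cW_R^\dagger\,L\Omega=L\,\cW_{\bar R}\,\Omega\;.
\end{equation}

\section{T-transformation of the loop operators}\label{Ttr}

A shift of the theta angle multiplies the wave function by a Chern-Simons phase. Its level is a symmetric $W$-equivariant map $k:\Lambda^\vee\to\Lambda$ with $k\alpha^\vee=j_\alpha\alpha$ and $j_\alpha\in\mathbb Z$. On $S^2\times S^1$ the operator is
\begin{equation}
(g\psi)_m(x)=x^{km}\psi_m(x)\;.
\end{equation}
It is unitary and $g\Omega=\Omega$. From (\ref{act}),
\begin{equation}\label{theta}
gLg^{-1}=\theta(L)\;,\qquad \theta(D^m)=q^{\pr{km}m/2}X^{km}D^m\;,
\end{equation}
where $\theta$ fixes functions of $X$ and elements of $W$.

The map $\theta$ is Cherednik's Gaussian automorphism \cite{Ch}. It preserves $\bH$, and hence $\cA$. Indeed, it multiplies $\pi$ by a monomial and $s_i$ by an integer power $u^j$ of $u=X^{\gamma_i}$, so that $\theta(U_i)=u^jU_i+(1-u^j)b(u)\in\bH$. Wilson operators are invariant, and the term of magnetic charge $m$ in $\cT_R$ acquires the electric charge $km$. This is the counterpart of the T-transformation rule of \cite{Kap,Hu}.

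\section{S-transformation of the loop operators}\label{Str}

In view of (\ref{inner}), the natural definition of $S$ is $S\,L\Omega=\sigma(L)\Omega^\vee$. It will be unitary if (\ref{main1}) holds. We prove (\ref{main1}) first and then draw the consequences.

\subsection{An exercise in the $U(1)$ theory}

For $G=U(1)$, the algebra is generated by $X^{\pm1}$ and $D^{\pm1}$ with $DX=qXD$, and $I(X^\lambda D^m)=\delta_{\lambda,0}\delta_{m,0}$ is a trace. Any trace is invariant under conjugation by $X$ and by $D$, so it vanishes on $X^\lambda D^m$ unless $\lambda=m=0$. The trace is therefore unique up to a factor, and $I^\vee\circ\sigma=I$. If $|\lambda,m\rangle$ is the wave function $x^\lambda$ at flux $m$, the result is
\begin{equation}
S|\lambda,m\rangle=|-m,\lambda\rangle\;,\qquad g|\lambda,m\rangle=|\lambda+m,m\rangle\;.
\end{equation}

For non-Abelian $G$ there are other traces, so we need a property that singles out $I$. We will extend $I$ to a trace on $\bH$ and show that it is the only one for which $X$ has an analytic density. We will then show that $Y$ also has an analytic density in this trace. Since $\sigma$ sends $X$ to $Y$, the two facts give (\ref{main1}) up to a constant.

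\subsection{A trace on the Hecke algebra}

By a tube we mean a set $\{q^px\,|\,p\in O,\ x\in\bT\}$ with $O$ nonempty, open and convex. A function holomorphic on a tube has a Laurent expansion there, and $\CT$ denotes its constant term. A Laurent series that converges absolutely on several tubes also converges on their convex hull.

In this subsection and the next, $1/2<|t|<2$ and $t\neq1$. We take $q<1/4$ small enough that the tube
\begin{equation}
\cU=\{x\;|\;|X^\gamma(x)|<1/2\ \text{for all}\ \gamma>0\}
\end{equation}
is nonempty. Define
\begin{equation}\label{tr}
\tr(h)=\CT_{\cU}(\mu\,h_1)\;,\qquad \mu=\prod_{\gamma>0}\frac{(1-X^\gamma)^2}{(1-tX^\gamma)(1-t^{-1}X^\gamma)}=t^{|\Phi_+|}M\;,
\end{equation}
where $h_1$ is the coefficient of the identity of $\widehat W$. Each factor of $\mu$ is even under $\gamma\to-\gamma$, so $\mu$ is $\widehat W$-invariant. The formula is modeled on Opdam's formula for the trace of the affine Hecke algebra \cite{Op}, with the finite roots replaced by affine roots.

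We check that $\tr(hh')=\tr(h'h)$ when $h'$ is a generator. For $X^\lambda$ this is immediate. For $\pi$ it holds because $\pi$ preserves $\mu$ and $\cU$. For $U_i$,
\begin{equation}
(hU_i)_1-(U_ih)_1=f-s_i(f)\;,\qquad f=h_{s_i}\,c(X^{-\gamma_i})\;.
\end{equation}
On the convex hull of $\cU$ and $s_i\cU$ we have $|X^\gamma|<1/2$ for all positive $\gamma\ne\gamma_i$. So $\mu f$ can be singular there only at $X^{\gamma_i}=1,\,t,\,t^{-1}$. At $1$, the pole of $f$ is at most double and is cancelled by $\mu$. At $t$, the pole of $\mu$ is cancelled by $c(X^{-\gamma_i})$. At $t^{-1}$, it is cancelled by $h_{s_i}$ according to (b). Therefore
\begin{equation}
\CT_\cU(\mu f)=\CT_{s_i\cU}(\mu f)=\CT_\cU(\mu\,s_i(f))\;,
\end{equation}
and $\tr$ is a trace.

Now let $1/2<|t|<1$ and $L\in\cA$. By (\ref{e}), $(Le)_1=L_0c_-/Z$. The factor $c_-$ cancels the poles of $\mu$ at $x^\alpha=t$ for $\alpha>0$, and the zeros of $\mu$ cancel the poles of $L_0c_-$. So $\mu L_0c_-$ is holomorphic on the tube $q/|t|<|x^\alpha|<1/|t|$, $\alpha>0$, which contains both $\cU$ and $\bT$. We move the contour to $\bT$ and average over $W$. This replaces $c_-/Z$ by $1/|W|$ and gives
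\begin{equation}\label{trI}
\tr(Le)=t^{|\Phi_+|}\,I(L)\;.
\end{equation}

The trace (\ref{tr}) has the following characterization, proved in Appendix \ref{AA}. Let $\tr'$ be any trace on $\bH$. Suppose there is a tube $\cO\subset\cU$ on which the series
\begin{equation}\label{dens}
\varphi_h(x)=\sum_{\lambda\in\Lambda}\tr'(X^\lambda h)\,x^{-\lambda}
\end{equation}
converges absolutely for every $h\in\bH$. Then $\tr'$ is a multiple of $\tr$.

\subsection{The trace at large magnetic charge}

We now bound $\tr(Y^mh)$, using exponentially weighted norms in the manner of Combes and Thomas \cite{CT}. Choose a torus $\bT_p=q^p\bT\subset\cU$ such that $p$ has trivial stabilizer in $\widehat W$. The algebra $\bH$ acts on functions on $\widehat W\bT_p$. On this set, every $|X^\gamma|$ is either less than $1/2$ or greater than $2$. Let $\xi\in\Lambda\otimes\mathbb R$ lie in the alcove
\begin{equation}\label{alc}
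0<\pr\xi{\alpha^\vee}<1\qquad\text{for all}\ \alpha>0\;,
\end{equation}
and use the norm $\|f\|_\xi=\sup|f(x)|/|x^\xi|$.

In this norm $\|D^m\|_\xi=q^{\pr\xi m}$. Take $\gamma=(\alpha,n)$ with $\alpha>0$ and put $u=X^\gamma(x)$. Then $|(s_\gamma x)^\xi|=|x^\xi|\,|u|^{-\pr\xi{\alpha^\vee}}$, so (\ref{K}) gives
\begin{equation}\label{Kbound}
\|K_\gamma^{\pm1}\|_\xi\le\sup_{|u|\notin[1/2,2]}\Big(|c(u^{\pm1})|+|\kappa-\kappa^{-1}|\,\frac{|u|^{1-\pr\xi{\alpha^\vee}}}{|1-u|}\Big)\;.
\end{equation}
By (\ref{alc}) the exponent of $|u|$ lies between $0$ and $1$. The right-hand side is therefore bounded by an absolute constant.

The lattice $\Lambda^\vee$ has a basis of dominant vectors: complete a primitive strictly dominant vector to a basis, and add large multiples of it to the other basis vectors. Applying (\ref{K}) and (\ref{Kbound}) to this basis, we get for all $m\in\Lambda^\vee$
\begin{equation}
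\|Y^m\|_\xi\le C^{|m|}\,q^{\pr\xi m}\;.
\end{equation}
Here $|m|$ is a fixed Euclidean norm, and $C$ does not depend on $q$, $t$ or $\xi$.

Let $f_0$ be the indicator function of $\bT_p$. For $x\in\bT_p$ we have $(Y^mh)_1(x)=(Y^mhf_0)(x)$. The function $hf_0$ is bounded and supported on finitely many tori, so its norm is finite. Hence
\begin{equation}\label{decay}
|\tr(Y^mh)|\le C_h\,C^{|m|}\,q^{\pr\xi m}\;,
\end{equation}
where $C_h$ is independent of $m$ and can be chosen uniformly for $\xi$ in a compact set.

Fix a closed ball inside (\ref{alc}), with center $\xi_0$ and radius $2\epsilon$. Choosing the best $\xi$ in this ball for each $m$, the right-hand side of (\ref{decay}) becomes $C_h(Cq^{2\epsilon})^{|m|}q^{\pr{\xi_0}m}$. So if $Cq^\epsilon<1$, the series
\begin{equation}\label{Ydens}
\sum_{m\in\Lambda^\vee}\tr(Y^mh)\,y^{-m}
\end{equation}
converges absolutely for every $h$ on the tube $y\in q^\xi\bT^\vee$, $|\xi-\xi_0|<\epsilon$. For small $q$ this tube lies in $\cU^\vee$. How small $q$ must be depends only on $G$.

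\subsection{Duality of the Schur indices}

Fix a small $q$ and consider the trace $\tr'=\tr^\vee\circ\,\sigma$ on $\bH$. We have $\tr'(X^\lambda h)=\tr^\vee(Y^\lambda\sigma(h))$. The convergence of (\ref{Ydens}) for the group $G^\vee$ is therefore exactly the hypothesis on (\ref{dens}), and we conclude that
\begin{equation}\label{z}
\tr^\vee\circ\,\sigma=z\,\tr
\end{equation}
for some number $z$. It remains to show that $z=1$.

On each basis element $X^\lambda U_wY^m$, both traces are holomorphic in $\kappa$ for $1/2<|t|<2$, including $t=1$. For each such $t$, some $\tr(X^\lambda)$ is nonzero. So $z$ is holomorphic and (\ref{z}) holds throughout this annulus. Taking $h=1$ gives $z=\tr^\vee(1)/\tr(1)$, a function of $t$. The weight $\mu$ is invariant under $t\to1/t$ and equals $1$ at $t=1$. Thus
\begin{equation}\label{z1}
z(t)=z(1/t)\;,\qquad z(1)=1\;.
\end{equation}

For $1/2<|t|<1$, (\ref{trI}) turns (\ref{z}) into $I^\vee\circ\sigma=zI$. Evaluate this on the operators $L$ with $Le=eX^\lambda U_wY^me$, which span $\cA$. By (b) and (\ref{L}), the poles of $L_0$ are at $x^\alpha=q^n$ with $n\neq0$. Both integrals are therefore holomorphic in $(q,\kappa)$ on the connected domain $0<|q|<|t|<1$. For each $t$, $I$ is nonzero on some Wilson operator. So at our fixed $q$, $z$ extends holomorphically to $q<|t|<2$, and $z=I^\vee(1)/I(1)$ for $|t|<1$. The weight $M$ is invariant under $t\to q/t$, so
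\begin{equation}\label{z2}
z(t)=z(q/t)\;.
\end{equation}

By (\ref{z1}) and (\ref{z2}), every value that $z$ takes on the open annulus $q<|t|<2$ is taken on the compact annulus $q^{1/2}\le|t|\le1$. By the maximum principle $z$ is constant, and so $z=1$. This proves (\ref{main1}) for small $q$. By holomorphy in $(q,\kappa)$, it holds for all $0<q<|t|<1$.

For $L=1$ and $G=SO(2n+1)$, (\ref{main1}) is the identity proved in \cite{HRW}. For 't Hooft operators in arbitrary representations it gives
\begin{equation}\label{Tcorr}
I(\cT_{R_1}\cdots\cT_{R_n})=\frac1{|W|}\int_{\bT^\vee}dy\;M^\vee(y)\,\chi_{R_1}(y)\cdots\chi_{R_n}(y)\;.
\end{equation}

As an example, let $R$ be minuscule with highest weight $m$ and stabilizer $W_m\subset W$, and put $n_\alpha=|\pr\alpha m|/2$. From (\ref{Mac}),
\begin{equation}
(\cT_R\Omega)_m=t^{\pr\rho m}\prod_{\alpha\in\Phi}\frac{(q^{1+n_\alpha}x^\alpha;q)}{(q^{1+n_\alpha}x^\alpha/t;q)}\;,\qquad \Delta_m=q^{-\pr\rho m}\prod_{\alpha\in\Phi}(1-q^{n_\alpha}x^\alpha)\;.
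\end{equation}
Since $\|\cT_R\Omega\|^2=I(\cT_{\bar R}\cT_R)$, (\ref{Tcorr}) becomes
\begin{equation}\label{GKL}
\frac1{|W_m|}\int_\bT dx\prod_{\alpha\in\Phi}\frac{(q^{n_\alpha}x^\alpha;q)(q^{1+n_\alpha}x^\alpha;q)}{(tq^{n_\alpha}x^\alpha;q)(q^{1+n_\alpha}x^\alpha/t;q)}=\frac1{|W|}\int_{\bT^\vee}dy\;M^\vee(y)\,|\chi_R(y)|^2\;.
\end{equation}
For the connected classical groups these are the identities proposed in \cite{GKL}. For $G=SO(3)$ and $R$ the doublet of $SU(2)$, expanding the two integrands gives $1+q-2q(t+q/t)+O(q^2)$ on both sides.

\subsection{Mapping of the loop operators}

We return to $|t|=q^{1/2}$, with any $0<q<1$. By (\ref{sigmaWT}) and (\ref{inner}), $\sigma(B^\sharp)=\sigma(B)^\sharp$ holds for the generators of $\cB$, and hence for all $B\in\cB$. For $B\in\cB$ and $L\in\cA$, (\ref{main1}) then gives
\begin{equation}\label{iso}
\langle\sigma(B)\Omega^\vee|\sigma(L)\Omega^\vee\rangle=I^\vee(\sigma(B^\sharp L))=I(B^\sharp L)=\langle B\Omega|L\Omega\rangle\;.
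\end{equation}
Taking $L\in\cB$, we see that $B\Omega\mapsto\sigma(B)\Omega^\vee$ is an isometry of $\cB\Omega$ onto $\cB^\vee\Omega^\vee$. Both subspaces are dense, so it extends to a unitary operator $S:\cH\to\cH^\vee$.

For general $L$, (\ref{iso}) says that $SL\Omega$ and $\sigma(L)\Omega^\vee$ have the same inner products with a dense set. So
\begin{equation}\label{S}
S\,L\Omega=\sigma(L)\,\Omega^\vee\;,\qquad \forall\,L\in\cA\;.
\end{equation}
It follows that $S$ maps $\cA\Omega$ onto $\cA^\vee\Omega^\vee$ and that $SLS^{-1}=\sigma(L)$. This proves (ii).

\subsection{Spectrum of the 't Hooft operators}

By Appendix \ref{AC}, the closure of $\cW_R$ is the normal operator of multiplication by $\chi_R(v)$. The point $v=q^{-m/2}x$ determines both $m$ and $x$, and characters separate $W$-orbits. So the Wilson operators have a simple joint spectrum: their spectral projections generate all bounded multiplication operators on $\cH$.

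The same holds in the $G^\vee$ theory, and (\ref{main2}) carries it over to the 't Hooft operators of $G$. Their closures are normal, with commuting spectral projections and a simple joint spectrum. The generalized eigenvalues are
\begin{equation}\label{spec}
\cT_R=\chi_R(q^{\lambda/2}y)\;,\qquad (\lambda,y)\in(\Lambda\times\bT^\vee)/W\;,
\end{equation}
and the spectral measure is equivalent to Haar measure in $y$ for each electric flux $\lambda$. This proves (iii).

For $G=SO(3)$ and the doublet, the spectrum consists of the interval $[-2,2]$ and the ellipses $q^{n/2}y+q^{-n/2}y^{-1}$ with $|y|=1$ and $n=1,2,\ldots$. For any $G$, the state $\Omega$ lies in the sector $\lambda=0$. In that sector the spectrum of $\cT_R$ is the set of values of $\chi_R$ on the compact group $G^\vee$. For $U(N)$, this agrees with the spectrum found in \cite{Hu}, where the operators are divided by $\dim R$.

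\subsection{Uniqueness of $S$}

If $S'$ is another unitary operator satisfying (\ref{main2}), then $S^{-1}S'$ commutes with the spectral projections of all $\cW_R$ and $\cT_R$. The bounded operators with this property form a von Neumann algebra. It is thus enough to show that every projection $Q$ in this algebra is $0$ or $1$.

Since the Wilson spectrum is simple, $Q$ is multiplication by a function $Q_m(x)$ with values $0$ and $1$. We will show that $Q_0$ is constant. Fix $m\in\Lambda^\vee$ and a representation $R$ of $G^\vee$ having $m$ as a weight. By (\ref{pw}) and (\ref{e}), there is a nonzero Laurent polynomial $p$ such that
\begin{equation}
L^{(\lambda)}=\sum_{w\in W}w\,X^\lambda p(X)D^m\,w^{-1}\in\cA\;,\qquad\forall\,\lambda\in\Lambda\;.
\end{equation}
Any multiple of $p$ has the same property. We may therefore assume that $p(v)\Pi(\tv)$ has no pole for $x\in\bT$, and that $r(x)=p(x)\,(\cT_{\bar R})_{-m}(q^mx)$ is a Laurent polynomial. It is nonzero by (\ref{asym}). Since $|v^\lambda|=q^{-\pr\lambda m/2}$, the norm of $L^{(\lambda)}\Omega$ is $O(q^{-\pr\lambda m/2})$.

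Now use (\ref{adj}) and the fact that $Q$ commutes with the closure of $\cT_R$:
\begin{equation}
\langle L^{(\lambda)}\Omega|Q\,\cT_R\Omega\rangle=\langle L^{(\lambda)}\cT_{\bar R}\,\Omega|Q\Omega\rangle=\int_\bT dx\;x^{-\lambda}f_m(x)\,Q_0(x)\;,\qquad f_m=M\bar r\;.
\end{equation}
The Fourier coefficients of $f_mQ_0$ are thus $O(q^{-\pr\lambda m/2})$. They are also bounded, so they are $O(q^{-\eta\pr\lambda m})$ for every $0\le\eta\le1/2$. For small $\eta>0$ this bound survives multiplication by a real analytic function, whose Fourier coefficients decay exponentially.

Let $f$ be the product of the $f_m$ as $m$ runs over a basis of $\Lambda^\vee$ and its negatives. It is real analytic and not identically zero. The Fourier coefficients of $fQ_0$ obey the bound for each of these $m$, so they decay exponentially in $|\lambda|$. Hence $fQ_0$ agrees almost everywhere with a real analytic function. Such a function vanishes either identically or on a set of measure zero. So $Q_0$ is constant, and $Q\Omega$ is $0$ or $\Omega$. Since $Q$ commutes with the loop operators and $\cB\Omega$ is dense, $Q$ is $0$ or $1$.

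The loop operators therefore fix $S$ up to a phase, and $S\Omega=\Omega^\vee$ fixes the phase. No flux operators are needed. The difference from \cite{Hu} is that for $q\neq1$, Wilson and 't Hooft operators on the same circle do not commute.

\subsection{The modular relations}

Charge conjugation acts by $\psi_m(x)\mapsto\psi_{-m}(x^{-1})$ and fixes $\Omega$. By (\ref{cc}), it replaces $R$ by $\bar R$ in $\cW_R$ and $\cT_R$. By (\ref{main2}), $S^\vee S$ does the same. The two operators agree on $\cB\Omega$ and are therefore equal. For $U(N)$ we have $S^\vee=S$, and so $S^4=1$.

For $U(N)$, take $k$ to be the identity of $\mathbb Z^N$. The second relation in (\ref{main4}) comes from a known relation between $\sigma$ and $\theta$ \cite{Ch}, which we check in our conventions. The algebra $\bH$ is generated by $X_1^{\pm1}$, $Y_1^{\pm1}$ and $U_1,\ldots,U_{N-1}$, where $Y_1=U_1\cdots U_{N-1}\pi$ and $\pi=s_{N-1}\cdots s_1D_1$. From $\theta(\pi)=q^{-1/2}\pi X_1$ we get $\iota\theta\iota=\theta^{-1}$. Put $\theta'=\sigma\theta^{-1}\sigma^{-1}=\omega\theta\omega$. Both $\theta$ and $\theta'$ fix $U_1,\ldots,U_{N-1}$, and
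\begin{equation}
\theta(X_1)=X_1\;,\qquad \theta'(Y_1)=Y_1\;,\qquad \theta(Y_1)=\theta'(X_1)=q^{-1/2}Y_1X_1\;.
\end{equation}
So $\theta^{-1}\theta'\theta^{-1}$ sends $X_1$ to $Y_1$, and $Y_1$ to $qY_1X_1^{-1}Y_1^{-1}=U_{w_0}X_N^{-1}U_{w_0}^{-1}$. By (\ref{sigma}) it equals $\sigma$, which is equivalent to $(\sigma\theta)^3=\sigma^2$. Since $Sg\,L\Omega=\sigma\theta(L)\Omega$, we obtain $(Sg)^3=S^2$ with no phase. This completes the proof of (iv).

\section{Discussion}\label{dis}

For every compact connected gauge group, we have shown that S-duality is a unitary operator on the protected Hilbert space on $S^2\times S^1$. It is given by (\ref{S}), it is determined by its action on Wilson and 't Hooft operators, and it diagonalizes the 't Hooft operators. The argument does not construct eigenfunctions and does not use a Chern-Simons functional to identify the electric and magnetic lattices. For this reason it applies unchanged to exceptional and non-simply-laced groups.

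The protected Hilbert space does not depend on the coupling constant, so our result is kinematical. It does not show that $S$ maps the full Hamiltonian at coupling $\tau$ to the dual one, and it does not address the transformation of the supercharges examined in \cite{Hu}. Loops of arbitrary shape and theories with a discrete theta angle are also not covered.

The integral kernel of $S$ should be the $S^2\times S^1$ index of the duality wall \cite{GW,GT}. We have not computed it. By (iv), any unitary kernel that intertwines the closed Wilson and 't Hooft operators as in (\ref{main2}) is the kernel of $S$, up to a phase. This characterizes the wall index also for groups whose wall theory has no known Lagrangian.

\appendix

\section{Uniqueness of the trace with an analytic density}\label{AA}

Let $q<1/4$, $1/2<|t|<2$ and $t\ne1$, so that $t\notin q^{\mathbb Z}$. Let $\tr'$ be a trace on $\bH$ for which the series (\ref{dens}) converge on $\cO\subset\cU$. We show that $\varphi=\varphi_1$ determines $\tr'$ and is a multiple of $\mu$. A description of traces by quasiperiodic weights was used for generalized $q$-Weyl algebras in \cite{Kl}.

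\emph{Reduction to $\varphi$.} For a Laurent polynomial $f$, the trace property gives $\varphi_{fh}=\varphi_{hf}=f\varphi_h$. Suppose $h\in\bH$ has a single term $h_ww$ with $w\ne1$. Then $hX^\lambda=w(X^\lambda)h$, so $(w(X^\lambda)-X^\lambda)\varphi_h=0$ for all $\lambda$. Since $\varphi_h$ is holomorphic on a connected open set, $\varphi_h=0$.

For general $h$, (\ref{pw}) provides a nonzero polynomial $f$ such that every $fh_ww$ lies in $\bH$ and $fh_1$ is a polynomial. Then $f\varphi_h=fh_1\varphi$. Hence $\varphi_h=h_1\varphi$, and
\begin{equation}\label{A1}
\tr'(h)=\CT_\cO(\varphi\,h_1)\;.
\end{equation}

\emph{Continuation of $\varphi$.} Put
\begin{equation}
E_w=p_w\,w(p_{w^{-1}})=\prod_{\gamma\in\Inv(w)}(1-tX^\gamma)(1-tX^{-\gamma})=w(E_{w^{-1}})\;.
\end{equation}
The trace property for $fp_ww$ and $p_{w^{-1}}w^{-1}$ reads $\tr'(fE_w)=\tr'(w^{-1}(f)E_{w^{-1}})$. Since $f$ is arbitrary,
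\begin{equation}\label{A2}
E_w\varphi=w(E_{w^{-1}}\varphi)
\end{equation}
as formal Laurent series. So the series $E_w\varphi$ converges on $w\cO$ as well as on $\cO$.

Given finitely many $w$, let $E$ be the product of $(1-tX^\gamma)(1-tX^{-\gamma})$ over the union of their sets $\Inv(w)$. The series $E\varphi$ converges on the convex hull of $\cO$ and these $w\cO$. Such hulls exhaust $\bT_{\mathbb C}$, because $\widehat W$ contains all translations $D^m$. Thus $\varphi$ extends to a meromorphic function on $\bT_{\mathbb C}$, and its product with the denominator of $\mu$ in (\ref{tr}) is holomorphic. By (\ref{A2}), this function is $\widehat W$-invariant.

\emph{Zeros of $\varphi$.} Let $u=X^{\gamma_i}$ and $h=f(1-tu)s_i\in\bH$. With $a=(1-tu)\,c(u^{-1})$, we have $(hU_i)_1=fa$ and $(U_ih)_1=s_i(fa)$. The trace property, (\ref{A1}) and the invariance of $\varphi$ give
\begin{equation}
\CT_\cO(fa\varphi)=\CT_{s_i\cO}(fa\varphi)
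\end{equation}
for all Laurent polynomials $f$. So $a\varphi$ has the same Laurent expansion on $\cO$ and on $s_i\cO$, and it is holomorphic on their convex hull.

This hull meets every component of the divisor $u=1$. The function $a$ has a pole there because $t\ne1$, so $\varphi$ vanishes on $u=1$. The reflection $s_i$ fixes this divisor pointwise and inverts $u$, so the zero is at least double. By $\widehat W$-invariance, $\varphi$ has at least a double zero on every divisor $X^\gamma=1$.

It follows that $\varphi/\mu$ is holomorphic on $\bT_{\mathbb C}$ and invariant under all $D^m$. The quotient $\bT_{\mathbb C}/q^{\Lambda^\vee}$ is compact, so $\varphi/\mu$ is constant. By (\ref{A1}), $\tr'$ is a multiple of $\tr$.

\section{Inner products of the states $L\Omega$}\label{AB}

Here $|t|=q^{1/2}$, so that $\bar t=q/t$ and $\bar\kappa=q^{1/2}/\kappa$.

\emph{Regularity.} Apply (b) to the sum (\ref{L}). The poles of $L_m(v)$ are simple and lie at $\tv^\alpha=q^n$. The divisor $\tv^\alpha=1$ corresponds to $\gamma=(\alpha,\pr\alpha m)$, for which $s_\gamma D^mw=D^ms_\alpha w$. That pole cancels in the sum over $w\in W$. The poles with $n\ne0$ are cancelled by the numerator of $\Pi(\tv)$.

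Also by (b), $L_m(v)$ vanishes at $tq^nv^\alpha=1$ for $0\le n<\pr\alpha m$. The case $n=0$, $\alpha<0$ follows from the others by the $W$-invariance of $L$. For $\pr\alpha m>0$, these zeros cancel the first $\pr\alpha m$ factors of $(q\tv^{-\alpha}/t;q)$ in the denominator of $\Pi(\tv)$. The remaining denominator of $(L\Omega)_m$ is $\prod_\alpha(q^{1+|\pr\alpha m|/2}x^\alpha/t;q)$. So $(L\Omega)_m(x)$ is holomorphic on the tube
\begin{equation}\label{tube}
|x^\alpha|<q^{-(1+|\pr\alpha m|)/2}\;,\qquad\alpha\in\Phi\;.
\end{equation}
This tube contains $\bT$ and only finitely many $m$ occur, so $L\Omega\in\cH$.

\emph{The inner product.} Define
\begin{equation}
J=\delta_1\prod_{\alpha\in\Phi}\frac{(qx^\alpha;q)}{(tx^\alpha;q)}\;,\qquad L^c=\sum_m\overline{L_m(\bar x^{-1})}\,D^{-m}\;,\qquad L^\sharp=J^{-1}L^cJ\;,
\end{equation}
where $\delta_1$ is $\delta_\kappa$ at $\kappa=1$. Only the ratios $J(q^mx)/J(x)$ enter $L^\sharp$, and they are rational functions. The map $\sharp$ is antilinear and multiplicative.

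For $x\in\bT$ the complex conjugate of $\tv$ is $v^{-1}$. Hence
\begin{equation}
\Delta_m=q^{\pr\rho m}\prod_{\alpha>0}(1-v^\alpha)(1-\tv^{-\alpha})\;,\qquad \Delta_m|\Pi(\tv)|^2=M(\tv)\,\frac{J(v)}{J(\tv)}\;,
\end{equation}
and
\begin{equation}\label{B1}
\Delta_m\,\overline{(L\Omega)_m}\,(L'\Omega)_m=M(\tv)\,(L^\sharp)_{-m}(\tv)\,L'_m(q^{-m}\tv)\;.
\end{equation}
The left-hand side continues holomorphically to the tube (\ref{tube}), which is stable under $x\mapsto\bar x^{-1}$. We may therefore move $x$ from $\bT$ to $q^{-m/2}\bT$, which puts $\tv$ on $\bT$. The sum over $m$ of the right-hand side is $M\,(L^\sharp L')_0$. This proves the first formula in (\ref{inner}).

\emph{The action of $\sharp$.} Clearly $\cW_R^\sharp=\cW_{\bar R}$. For the 't Hooft operators we display the parameter as $\cT_R[\kappa]$. The symmetry $-w_0$ of the root datum permutes the $U_i$ and sends $Y^m$ to $Y^{-w_0m}$. Together with $W$-invariance, this gives
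\begin{equation}\label{cc}
(\cT_R)_m(x^{-1})=(\cT_{\bar R})_{-m}(x)\;.
\end{equation}
So $\cT_R[\kappa]^c=\cT_{\bar R}[q^{1/2}/\kappa]$. It remains to show that
\begin{equation}\label{qt}
J^{-1}\,\cT_R[q^{1/2}/\kappa]\,J=\cT_R[\kappa]\;.
\end{equation}
This symmetry of Macdonald operators is known (see \cite{Cha}). We derive it from (c), for arbitrary $\kappa$.

Let $\varepsilon$ be the automorphism that multiplies each $w\in\widehat W$ by the determinant of its linear part. Under $\kappa\to1/\kappa$, $b(u)\to-b(u)$ and $c(u)\to c(1/u)$. So (\ref{F}) gives $F^{-1}U_wF=\det(w)\,\varepsilon(U_w[1/\kappa])$. Translations have determinant one, and therefore
\begin{equation}
F^{-1}\chi_R(Y)F=\varepsilon\big(\chi_R(Y)[1/\kappa]\big)\;.
\end{equation}
On $W$-antisymmetric functions the right-hand side acts as the difference operator $\cT_R[1/\kappa]$. The function $J'=\delta_\kappa/F$ is a constant times $J|_{t\to qt}$, which is antisymmetric. Hence (\ref{shift}) becomes
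\begin{equation}
\cT_R[1/\kappa]\,J'\phi=J'\,\cT_R[q^{1/2}\kappa]\,\phi\;.
\end{equation}
A difference operator is determined by its action on invariant polynomials $\phi$, since for generic $x$ the points $q^mx$ lie in distinct $W$-orbits. Replacing $\kappa$ by $q^{-1/2}\kappa$ gives (\ref{qt}), and so $\cT_R^\sharp=\cT_{\bar R}$.

\section{The completeness of $\cB\Omega$ in $\cH$}\label{AC}

We first show that $\cT_R\Omega$ contains every flux that is a weight of $R$. By (\ref{K}), each $Y^m$ is a product of factors $K_\gamma^{\pm1}$, with $\gamma=(\alpha,n)$ and $\alpha>0$, followed by $D^m$. Let $x^\alpha\to0$ for all $\alpha>0$. All coefficient functions and their $\widehat W$-images stay bounded. In any term of the expanded product that contains a reflection, the leftmost reflection comes with a factor $b(X^\gamma)\to0$. Since $c(X^{\pm\gamma})\to\kappa^{\mp1}$, the coefficients of $Y^m$ tend to those of $t^{-\pr\rho m}D^m$. Thus
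\begin{equation}\label{asym}
(\cT_R)_m\;\longrightarrow\;t^{-\pr\rho m}\times(\text{multiplicity of $m$ in $R$})\;.
\end{equation}

Fix $R$, and let $\Sigma$ be the set of $W$-orbits of pairs $(m,x)$ with $x\in\bT$ and $(\cT_R)_m$ not identically zero. It is compact, and $\cT_R\Omega$ is nonzero almost everywhere on it. For invariant polynomials $f$ and $f'$,
\begin{equation}
\big(f(X)\,\cT_R\,f'(X)\,\Omega\big)_m(x)=f(v)\,f'(\tv)\,(\cT_R\Omega)_m(x)\;.
\end{equation}
The functions $f(v)f'(\tv)$ span an algebra that separates the points of $\Sigma$. It is closed under complex conjugation, because $\bar v=\tv^{-1}$. By the Stone-Weierstrass theorem it is dense in the continuous functions on $\Sigma$.

So every state supported on $\Sigma$ is a limit of states in $\cB\Omega$ that are also supported on $\Sigma$. By (\ref{asym}), any finite set of fluxes is covered by a suitable $R$, possibly reducible. Hence $\cB\Omega$ is dense in $\cH$.

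Finally, each Wilson operator is bounded on the states supported on $\Sigma$. The domain of its closure therefore contains all states with finitely many fluxes. These states form a core for multiplication by $\chi_R(v)$, so the closure of $\cW_R$ is this multiplication operator.

\end{document}
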